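\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\TOT}{\mathbf{Tot}}
\newcommand{\SET}{\mathbf{Set}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Out}[1]{\mathbf{O}_{#1}}
\newcommand{\simu}{\preccurlyeq}
\newcommand{\grp}[2]{{#1}^{\langle #2\rangle}}
\newcommand{\focus}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[The Density of Universality in Symmetric Cellular Automata]
{On the Density of Universality in Symmetric Cellular Automata:
a Proof by One Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and Theyssier proved that almost all cellular automata (CA) are
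intrinsically universal in seven families defined by local symmetries,
among them the totalistic, outer-totalistic and captive set CA. Their
proof combines several constructions, adapted to the different families.
We obtain all seven cases from a single encoding, which simulates one
step in one step and is checked by inspecting three kinds of
neighbourhood. The proof also gives convergence rates, and it allows
outer-totalistic rules of arity $k$ to have $o(\log k)$ central cells
instead of $o(\log\log k)$.
\end{abstract}

\maketitle

\section*{Introduction and definitions}

A cellular automaton (CA) is \emph{intrinsically universal} when every
other CA can be found inside it, up to a change of scale in space and
time \cite{Oll09}. Such automata are usually built by hand, but they
become typical once the local rule is suitably constrained. Theyssier
showed this for captive CA with many states \cite{The05}. Boyer and
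Theyssier \cite{BT09} then showed it for multiset and totalistic CA with
large neighbourhoods, for their outer versions, and for captive set and
captive multiset CA.

The proof in \cite{BT09}, the simplest we know of, has two stages. The
first shows that a random member of a family simulates a fixed member.
It uses different constructions for captive, multiset, totalistic and
captive set rules. The second supplies a universal member to simulate.
For this, arbitrary CA are encoded into captive set CA by a two-step
simulation with four types of transition, and a universal totalistic CA
is taken from \cite{Oll02}.

This paper replaces both stages by one encoding, which works for every
large arity and in all the families at once. We never need to know
beforehand that a family has a universal member. The only facts quoted
are that simulation is transitive and that some universal CA exists.

Several ingredients are borrowed. The argument by independent trials and
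the use of disjoint alphabets come from \cite{The05,BT09}. Cyclic labels,
`libraries' of states, and padding by two letters in varying proportions
all appear, in separate constructions, in \cite{BT09}. One-way rules, and
positional weights that let a sum reveal its terms, go back at least to
Albert and Culik \cite{AC87}. Our contribution is the layout. Each library
is placed so that a neighbourhood contains the library of the cell it
writes, and not those of the two cells it reads. Up to a global shift,
only the data then change, and the same configurations serve every
family.

Section~\ref{sec:fam} describes the families and section~\ref{sec:sim}
recalls simulation. Section~\ref{sec:dens} contains the probabilistic
argument and section~\ref{sec:enc} the encoding.
Section~\ref{sec:main} puts them together to prove the density theorem.

\focus{Definitions and notations}
A CA $\Ac$ of size $(n,k)$ has state set $Q_n=\{0,\dots,n-1\}$ and a local
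rule $\delta:Q_n^k\to Q_n$. We call $k$ its \emph{arity}, and words of
length $k$ \emph{windows}. Its global map on $Q_n^\ZZ$ is
\[
G_\Ac(x)_z=\delta\bigl(x_{z-\lfloor (k-1)/2\rfloor},\dots,
x_{z+\lfloor k/2\rfloor}\bigr).
\]
Numbering the states from $1$, as in \cite{BT09}, would add $k$ to the sum
of every window and change nothing below.

\section{Symmetric Families of CA}\label{sec:fam}

Let $0\le k'\le k$. The \emph{centre} of a window is its factor of length
$k'$ that follows the first $\lfloor (k-k')/2\rfloor$ letters. Each family
below consists of all the rules that depend only on a certain function of
the window, which we call its \emph{view}.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Family} & \textbf{View of a window}\\
\hline
outer-multiset CA, $\Out{k'}\MS$ & its centre and its multiset of states\\
outer-totalistic CA, $\Out{k'}\TOT$ & its centre and its sum\\
set CA, $\SET$ (here we put $k'=0$) & its set of states\\
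\hline
\end{tabular}
\end{center}

The outer families are usually defined with the multiset or sum of the
cells outside the centre. Once the centre is known, this is the same
information. For $k'=0$ we get the \emph{multiset} CA, $\MS$, and the
\emph{totalistic} CA, $\TOT$. For $k'=k$ we get all CA. Note that in every
case the centre and the multiset together determine the view.

\focus{Captive CA}
A rule is \emph{captive} if $\delta(w)$ occurs in $w$ for every window $w$.
Let $\K$ be the family of these rules. The captive families we consider
are $\K\cap\SET$ and $\K\cap\Out{k'}\MS$. The latter is $\K\cap\MS$ for
$k'=0$, and $\K$ itself for $k'=k$. In all of them the view determines the
set of states in the window.

\section{Simulation and a Universal CA}\label{sec:sim}

Write $\Bc\sqsubseteq\Ac$ if some injection between the state sets,
applied cell by cell, turns $G_\Bc$ into a restriction of $G_\Ac$. Let
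$\sigma_z(x)_y=x_{y-z}$, and let $b_p$ pack the cells $pi,\dots,pi+p-1$
into a single cell $i$. The \emph{rescaling} $\grp{\Ac}{p,t,z}$, where
$p,t\ge1$ and $z\in\ZZ$, is the CA with global map
$b_p\circ\sigma_z\circ G_\Ac^t\circ b_p^{-1}$. We say that $\Ac$
\emph{simulates} $\Bc$, and write $\Bc\simu\Ac$, if
$\Bc'\sqsubseteq\Ac'$ for some rescalings $\Bc'$ of $\Bc$ and $\Ac'$ of
$\Ac$. A CA is \emph{universal} if it simulates every CA. The relation
$\simu$ is transitive, and universal CA exist \cite[\S2]{Oll09}.

Take a universal CA, say of arity $p+1\ge2$. Shift it so that cell $z$
reads the cells $z-2p,\dots,z-p$, and pack the cells by $p$. This
rescaling simulates the original CA, so it is a universal CA $\Uc$. Writing
its state set as $A=\{1,\dots,q\}$, we have
\[
G_\Uc(a)_{i+2}=g(a_i,a_{i+1})\qquad\text{for some } g:A^2\to A .
\]
We fix $\Uc$ from now on, and constants may depend on $q$. The four-state
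CA of \cite{OR11}, for instance, gives $q=16$.

\section{Asymptotic Density and Independent Tests}\label{sec:dens}

A \emph{path} is an injective sequence of sizes $(n,k)$. The
\emph{density} of universality in a family along a path is the limit of
the proportion of universal CA among the members of size $(n,k)$.

Fix a size and one of the families of section~\ref{sec:fam}. A state is
\emph{admissible} for a window $w$ if it occurs in $w$ or if the family is
not captive. A \emph{test} is a set $W$ of windows, together with an
admissible state $\tau(w)$ for each $w\in W$ that depends only on the view
of $w$. A rule \emph{passes} the test if it agrees with $\tau$ on $W$.

\begin{lem}\label{lem:tests}
Consider $M$ tests, no two of which share a view. Suppose that each
involves at most $N$ views, and that each of their windows has at most $s$
admissible states. Then the proportion of rules that pass none of the
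tests is at most $\exp(-M/s^N)$.
\end{lem}

\begin{proof}
A uniformly random rule of the family chooses an admissible state for
each view, uniformly and independently. So the tests are passed
independently, each with probability at least $s^{-N}$, and
$(1-s^{-N})^M\le\exp(-M/s^N)$.
\end{proof}

\section{The Encoding}\label{sec:enc}

We use two \emph{padding letters} $\circ$ and $\bullet$, and
$m=6(q+1)$ \emph{labelled letters} $(h,i)$, where $1\le h\le q+1$ and the
\emph{label} $i$ is read modulo $6$. The \emph{library} of label $i$ is the
word
\[
L_i=(1,i)\,(2,i)\cdots(q+1,i).
\]
Since $q+1\notin A$, its last letter will never be used as data.

Let $k\ge 2q+5$, put $r=k-2q-5$, and choose $j$ with $0\le j\le r$. Let
$u=\bullet^{j}\circ^{r-j}$. Put $u_i=u$ for even $i$, and let $u_i$ be
empty for odd $i$. We encode $a\in A^\ZZ$ by the configuration
\[
\Phi_j(a)=\cdots B_{-1}B_0B_1\cdots,\qquad B_i=(a_i,i)\;u_i\;L_{i+2},
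\]
where $B_0$ starts at cell $0$. The first cell of each block $B_i$ is a
\emph{data cell}. The other cells do not depend on $a$.

The \emph{target} of the window of $\Phi_j(a)$ that ends at cell $z$ is the
letter $\Phi_j(G_\Uc(a))_z$. It is just the last letter of the window,
unless $z$ is a data cell.

\begin{lem}\label{lem:enc}
Let $w$ be a window of $\Phi_j(a)$.
\begin{enumerate}
\item The target occurs in $w$.
\item Each labelled letter occurs at most twice in $w$, and $\bullet$
occurs $j+\varepsilon$ times, with $\varepsilon\in\{0,1\}$.
\item The target is determined by $\varepsilon$ and the set of labelled
letters in $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Two consecutive blocks have total length $2(q+2)+r=k-1$. So a window that
starts in $B_i$ ends at the same place in $B_{i+2}$. There are three
cases.

\smallskip\noindent\textbf{D.} It starts on the data cell. Then
\[
w=(a_i,i)\;u_i\;L_{i+2}\;(a_{i+1},i+1)\;u_{i+1}\;L_{i+3}\;(a_{i+2},i+2),
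\]
and the target is $(g(a_i,a_{i+1}),i+2)$, a letter of $L_{i+2}$.

\smallskip\noindent\textbf{L.} It starts on the $h$-th letter of the
library. Then
\begin{multline*}
w=(h,i+2)\cdots(q+1,i+2)\;\;(a_{i+1},i+1)\;u_{i+1}\;L_{i+3}\\
(a_{i+2},i+2)\;u_{i+2}\;\;(1,i+4)\cdots(h,i+4),
\end{multline*}
and the target is $(h,i+4)$.

\smallskip\noindent\textbf{P.} It starts in the padding. Then $i$ is even,
$u=u'\,e\,u''$ for some letter $e$,
\[
w=e\,u''\;L_{i+2}\;(a_{i+1},i+1)\;L_{i+3}\;(a_{i+2},i+2)\;u'\,e,
\]
and the target is $e$.

\smallskip
This proves (1). In each case the data cells have distinct labels, and so
do the libraries. The padding letters are those of $u$, with one extra $e$
in case~P. This proves (2), and shows that $\varepsilon=1$ exactly in
case~P with $e=\bullet$.

For (3), look at the labels in $w$. If there are only three, we are in
case~P and $\varepsilon$ gives the target. Otherwise they are four
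consecutive residues $\ell,\dots,\ell+3$ modulo $6$, and this determines
$\ell$. We have $\ell=i$ in case~D and $\ell=i+1$ in case~L, so the letter
$(q+1,\ell+1)$ is absent in case~D and present in case~L. In case~D, the
only letters with labels $\ell$ and $\ell+1$ give $a_i$ and $a_{i+1}$,
hence the target. In case~L, the target is the letter $(h,\ell+3)$ of $w$
with the largest $h$.
\end{proof}

Let $W_j$ be the set of windows of all the configurations $\Phi_j(a)$. By
(3), the target is a well-defined function $\tau_j$ on $W_j$.

\begin{lem}\label{lem:univ}
Identify the letters used by $\Phi_j$ with distinct states of a CA $\Ac$
of arity $k$. If the rule of $\Ac$ agrees with $\tau_j$ on $W_j$, then
$\Ac$ is universal.
\end{lem}

\begin{proof}
The map $\sigma_{\lfloor k/2\rfloor}\circ G_\Ac$ applies the rule to the
window ending at each cell. Hence
$\sigma_{\lfloor k/2\rfloor}\circ G_\Ac\circ\Phi_j=\Phi_j\circ G_\Uc$.
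Now $\Phi_j$ replaces each word $a_{6t}\cdots a_{6t+5}$ by a word of length
$3(k-1)$, through an injection that does not depend on $t$. So
$\grp{\Uc}{6,1,0}\sqsubseteq\grp{\Ac}{3(k-1),1,\lfloor k/2\rfloor}$, and
$\Uc\simu\Ac$.
\end{proof}

\begin{lem}\label{lem:count}
There is a constant $c$, depending only on $q$, such that the windows in
$W_j$ have at most $c(k'+1)$ views in each of our families.
\end{lem}

\begin{proof}
It is enough to count multisets and centres. By Lemma~\ref{lem:enc}(2)
there are at most $2\cdot3^m$ multisets, as the length $k$ fixes the number
of letters $\circ$. A centre with no labelled letter is a factor of $u$,
which leaves at most $k'+1$ possibilities. Any other centre covers one of
the $6(q+2)$ labelled cells in a period of $3(k-1)$ cells. So it has at
most $6(q+2)k'$ possible positions modulo $3(k-1)$, and it is determined by
its position and at most three data values. Thus
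$c=2\cdot3^m\bigl(1+6(q+2)q^3\bigr)$ will do.
\end{proof}

\section{Universality in Every Family}\label{sec:main}

It remains to make many independent copies of the test $(W_j,\tau_j)$. We
vary the padding when $k$ is large, and the alphabet when $n$ is large.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for $k\ge2q+5$ and $0\le k'\le k$, the
proportion of non-universal CA among those of size $(n,k)$ is at most
\begin{enumerate}
\item $\exp\bigl(-k/n^{C(k'+1)}\bigr)$ in $\Out{k'}\TOT$ and in
$\Out{k'}\MS$, provided $n>3^m$;
\item $\exp\bigl(-n/C^{k'+1}\bigr)$ in $\K\cap\Out{k'}\MS$ and (with
$k'=0$) in $\K\cap\SET$, provided $n>m$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:tests} to copies of $(W_j,\tau_j)$. Targets are
admissible by Lemma~\ref{lem:enc}(1), we may take $N=c(k'+1)$ by
Lemma~\ref{lem:count}, and a rule that passes a test is universal by
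Lemma~\ref{lem:univ}. So we only have to choose the copies in such a way
that the view of a window determines both its copy and its target.

(1) Identify $\circ$ and $\bullet$ with $0$ and $1$, and the labelled
letters with $3,3^2,\dots,3^m$. Take one copy for each multiple $j$ of
$D=3^{m+1}$ in $[0,r]$. By Lemma~\ref{lem:enc}(2), a window in $W_j$ has
sum
\[
\varepsilon+3\mu_1+\dots+3^m\mu_m+j,
\]
where $\mu_t\in\{0,1,2\}$ is the multiplicity of the letter $3^t$. The
ternary expansion of this sum gives $\varepsilon$, all the $\mu_t$, and
$j$. The view determines the sum, hence the copy and, by
Lemma~\ref{lem:enc}(3), the target. Lemma~\ref{lem:tests} applies with
$s=n$ and $M=\lfloor r/D\rfloor+1\ge k/((2q+5)D)$.

(2) Take $j=0$. Then $\bullet$ never occurs, $\varepsilon=0$, and only
$m+1$ letters are used. Take one copy on each of $M=\lfloor n/(m+1)\rfloor$
disjoint sets of $m+1$ states. The view determines the set of states in
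the window, hence the copy and, by Lemma~\ref{lem:enc}(3), the target.
Lemma~\ref{lem:tests} applies with $s=m+1$ and $M\ge n/(2m+2)$.

In both cases $\exp(-M/s^N)$ is at most the stated bound if $C$ is large
enough.
\end{proof}

The bounds tend to $0$ along the following paths; for the first row take
$k'=k$ in~(2). This is the density theorem of \cite[\S5]{BT09}, with wider
ranges in three rows.

\begin{cor}\label{cor:main}
There are constants $n_0$ and $k_0$ such that universality has density $1$
along each of the following paths with $n\ge n_0$ and $k\ge k_0$.
\begin{center}
\upshape
\begin{tabular}{|l|l|l|}
\hline
\textbf{Family} & \textbf{Path} & \textbf{In \cite{BT09}}\\
\hline
Captive & $n\to\infty$, $k=o(\log n)$ & $k$ fixed\\
Multiset & $n$ fixed, $k\to\infty$ & same\\
$k'$-outer-multiset & $n$ fixed, $k\to\infty$, $k'=o(\log k)$
  & $k'=o(\log\log k)$\\
Totalistic & $n$ fixed, $k\to\infty$ & same\\
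$k'$-outer-totalistic & $n$ fixed, $k\to\infty$, $k'=o(\log k)$
  & $k'=o(\log\log k)$\\
Captive set & $n\to\infty$, $k$ arbitrary & same\\
Captive multiset & $n\to\infty$, $k$ arbitrary & same\\
\hline
\end{tabular}
\end{center}
\end{cor}

Lower bounds on $n$ and $k$ cannot be dropped, since no CA with $n=1$ or
$k=1$ is universal. They are also present in \cite[\S3]{BT09}, where paths
are restricted to $n\ge n_0$, $k\ge k_0$ and the random CA must be at least
as large as the one it simulates. We have not tried to make ours small.
For $\Out{k'}\MS$, the condition $n\ge m+2$ already suffices in (1): a
multiset shows its letters directly, so any identification with distinct
states works.

A non-empty property that is increasing for $\simu$ contains every
universal CA. It therefore has density $1$ along the same paths, which is
the zero--one law for monotone properties in \cite{BT09}.

\section{Open Problems}

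Theorem~\ref{thm:main} covers captive CA whose arity grows slowly with
$n$, and multiset or totalistic CA with $n=k^{o(1)}$ states. It says
nothing about captive CA with $n$ fixed, about multiset, set or totalistic
CA with $k$ fixed, or about the family of all CA. These cases were left
open in \cite{BT09}.

One may also ask for the best thresholds. In particular, are almost all
two-state totalistic CA universal? With two states the sum changes by at
most $1$ when the window moves by one cell, so the ternary coding used
above has no direct analogue.

\end{document}
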